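\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\he}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\Lo}{\mathfrak L}

\title[Optimal Gagliardo--Nirenberg inequalities]
{Optimal Gagliardo--Nirenberg inequalities for differential forms in Heisenberg and Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldi, Franchi and Pansu bounded a Lebesgue norm of a Rumin form on a Heisenberg group by $L^1$ (or Hardy) norms of its differential and codifferential. We replace the Lebesgue space $L^q$ in all their inequalities by the Lorentz space $L^{q,1}$, the smallest possible rearrangement invariant target. We then prove endpoint Lorentz estimates for Rumin's complex on every Carnot group. Finally, we characterize the homogeneous systems on a Carnot group that satisfy the $L^1$-Sobolev inequality, which answers a question of Van Schaftingen and Yung.
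\end{abstract}

\maketitle

\section{Introduction}

For a test function $u$ on $\R^n$, $n\ge2$, the Gagliardo--Nirenberg inequality bounds $\|u\|_{L^{n/(n-1)}}$ by $\|\nabla u\|_{L^1}$. The space on the left is not the best one: by a theorem of Alvino \cite{A}, it can be replaced by the Lorentz space $L^{n/(n-1),1}$. This paper establishes the corresponding sharp inequalities for differential forms, and for general systems, on Carnot groups.

\subsection{The Euclidean theory}

The Lebesgue inequality was extended to div-curl systems by Bourgain \& Brezis \cite{BB} and Lanzani \& Stein \cite{LS}. Van Schaftingen \cite{VS} showed that it holds for a homogeneous operator exactly when the operator is elliptic and canceling. The Lorentz refinement came much later. Hernandez \& Spector \cite{HS} proved it for divergence free fields. Stolyarov \cite{S1} proved it, with a Besov refinement, for every closed translation and dilation invariant space of distributions that contains no Dirac mass, and he has recently treated anisotropic dilations of $\R^n$ \cite{S2}. His proofs depend on a monotonicity formula for the Euclidean heat flow.

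\subsection{The Heisenberg setting}

Let $(E_0^*,d_c)$ be Rumin's complex on a Carnot group $\G$ of dimension $N\ge2$ and homogeneous dimension $Q$, and let $\delta_c$ be the formal adjoint of $d_c$. We put
\[
\Lo_\alpha:=L^{Q/(Q-\alpha),1}(\G),\qquad 0<\alpha<Q .
\]
For a form $f$ of degree $j$, we write $\|f\|_*$ for its $L^1$-norm if $0<j<N$, and for its norm in the Hardy space $\mc H^1$ of \cite{FS} if $j=0$ or $j=N$.

For the Heisenberg group $\he^n$, where $N=2n+1$ and $Q=2n+2$, the main theorem of \cite{BFP} (see \cite{BF} for $n\le2$) gives the inequalities below with Lebesgue spaces in place of $\Lo_1$ and $\Lo_2$. Its proof rests on the duality estimates of Chanillo \& Van Schaftingen \cite{CVS}. Lorentz estimates in stratified groups were obtained for the horizontal gradient in \cite{KPS}.

\begin{theorem}\label{Hn}
Let $n\ge1$. There is $C>0$ such that the following hold for all $u\in\mc D(\he^n,E_0^h)$, with $f=d_cu$ and $g=\delta_cu$.
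\begin{itemize}
\item[i)] If $h\ne n,n+1$, then $\|u\|_{\Lo_1}\le C(\|f\|_*+\|g\|_*)$.
\item[ii)] If $h=n$, then
\begin{align*}
\|u\|_{\Lo_2}&\le C(\|f\|_{L^1}+\|d_cg\|_{L^1}),\\
\|u\|_{\Lo_1}&\le C\|g\|_*\qquad\text{if }f=0,\\
\|u\|_{\Lo_1+\Lo_2}&\le C(\|f\|_{L^1}+\|g\|_*).
\end{align*}
If $h=n+1$, the same holds after exchanging $d_c$ with $\delta_c$ and $f$ with $g$.
\end{itemize}
Moreover, if one of the inequalities with target $\Lo_\alpha$, $\alpha=1,2$, holds with a rearrangement invariant Banach function space $Y$ as target, then $\Lo_\alpha\subset Y$.
\end{theorem}

\subsection{Carnot groups}

In a general Carnot group a Rumin $h$-form splits as $f=\sum_{w\in W_h}f_w$, where $f_w$ has weight $w$ and $W_h$ is the set of weights of the cohomology $H^h(\mathfrak g)$. Pansu \& Rumin \cite{PR} proved Poincar\'e inequalities in this generality for $L^p$ data with $p>1$. For $p=1$ there are results with Lebesgue targets in Heisenberg groups \cite{BFP,BFP2} and in the five-dimensional Cartan group \cite{BT,BR}. The general problem is described as open in \cite{BR}. Below, $\nabla$ is the horizontal gradient.

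\begin{theorem}\label{Carnot}
Let $\G$ be a Carnot group of dimension $N\ge2$.
\begin{itemize}
\item[i)] Let $0<h<N$ and $b=\max W_h$. Let $f\in L^1(\G,E_0^h)$ be $d_c$-closed, with $\nabla^{b-w}f_w\in L^1$ for all $w\in W_h$. Then $f=d_c\beta$, where
\[
\|\beta_v\|_{\Lo_{b-v}}\le C\sum_{w\in W_h}\|\nabla^{b-w}f_w\|_{L^1}\qquad(v\in W_{h-1}).
\]
\item[ii)] Let $0<h<N$, suppose that $\alpha_-:=\min W_h-\max W_{h-1}>0$, and put $\alpha_+:=\max W_h-\min W_{h-1}$. Then every $d_c$-closed $f\in L^1(\G,E_0^h)$ has a primitive $\beta$ with
$\|\beta\|_{\Lo_{\alpha_-}+\Lo_{\alpha_+}}\le C\|f\|_{L^1}$.
\item[iii)] Let $0\le h\le N$ and suppose that $W_h=\{v\}$. Let $\alpha_-$ and $\alpha_+$ be the least and the greatest of the numbers $|w-v|$, $w\in W_{h-1}\cup W_{h+1}$. Then
\[
\|u\|_{\Lo_{\alpha_-}+\Lo_{\alpha_+}}\le C(\|d_cu\|_*+\|\delta_cu\|_*)\qquad(u\in\mc D(\G,E_0^h)).
\]
\end{itemize}
\end{theorem}

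Part i) is scale invariant and makes no assumption on the group. Applied to $f=d_cu$, it is a Gagliardo--Nirenberg inequality for $u$ modulo closed forms. Part iii) covers all degrees in the Heisenberg and Cartan groups.

\subsection{General systems}

Let $A$ be a left-invariant differential operator, homogeneous of order $s\ge1$, from $V$-valued to $E$-valued functions, where $V,E$ are finite dimensional Euclidean spaces. Van Schaftingen \& Yung \cite{VSY} proved inequality a) below under two hypotheses. The first is maximal hypoellipticity, $\|\nabla^su\|_{L^2}\le C\|Au\|_{L^2}$. The second is the existence of a homogeneous $L$ with $LA=0$ whose symmetrized symbol is cocanceling. They asked whether these hypotheses are necessary.

\begin{theorem}\label{systems}
On a Carnot group of dimension $N\ge2$ the following are equivalent:
\begin{itemize}
\item[a)] $\|\nabla^{s-1}u\|_{L^{Q/(Q-1)}}\le C\|Au\|_{L^1}$ for all $u\in\mc D(\G,V)$;
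\item[b)] $\|\nabla^{s-1}u\|_{L^{Q/(Q-1),1}}\le C\|Au\|_{L^1}$ for all $u\in\mc D(\G,V)$;
\item[c)] $A$ satisfies the Rockland condition, and for $e\in E\setminus\{0\}$ the equation $Aw=e\delta_0$ has no solution $w\in\mc D'(\G,V)$.
\end{itemize}
\end{theorem}

The Rockland condition, recalled in Section \ref{basic}, implies maximal hypoellipticity. So the first hypothesis of \cite{VSY} is necessary. The second is not, as Example \ref{ex} shows.

All three theorems come from one estimate, Theorem \ref{core}. Its proof takes two ideas from \cite{ASW,S1}: the $L^1$-norms of the regularizations of $f$ telescope, and compactness applies at the scales where they barely increase. The new point is that a blow-up at a single atom, followed by H\"older's inequality, can replace the monotonicity formula. The argument then needs no commutativity, and it tolerates the error terms created by forms of mixed weight.

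Sections \ref{notations} and \ref{basic} contain notations and facts on kernels. Theorem \ref{core} is proved in Section \ref{analytic} and applied to closed forms in Section \ref{algebraic}. Sections \ref{proofs} and \ref{proofsys} complete the proofs, and Section \ref{final} discusses their scope.

\section{Notations and definitions}\label{notations}

We identify $\G$ with its Lie algebra $\mathfrak g$, denote dilations by $x\mapsto rx$, and write $\delta_0$ for the Dirac mass at the identity $0$. The Carnot--Carath\'eodory distance is $|x^{-1}y|$, with open balls $B(x,r)$. We fix a basis $(X_j)$ of the horizontal left-invariant fields. For a word $\gamma$ of length $|\gamma|$ we let $X_\gamma$ be the corresponding product, and $\nabla^j=(X_\gamma)_{|\gamma|=j}$. Every left-invariant operator homogeneous of order $j$ is a combination of the $X_\gamma$ with $|\gamma|=j$.

For a scalar or matrix valued $\psi$ we put
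\[
f*\psi(x)=\int\psi(y^{-1}x)f(y)\,dy,\qquad \psi_k(x)=2^{kQ}\psi(2^kx)\quad(k\in\Z).
\]
A left-invariant operator $P$ satisfies $P(f*\psi)=f*P\psi$ and $Pf=f*(P\delta_0)$. If $P$ is homogeneous of order $s$ and $\chi\in\mc D$, then
\begin{equation}\label{move}
(Pf)*\chi_k=2^{ks}f*\big((P\delta_0)*\chi\big)_k .
\end{equation}
We use the norm $\|g\|_{L^{q,1}}=\int_0^\infty|\{|g|>t\}|^{1/q}dt$, and abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$.

Forms are written in left-invariant frames. We need the following properties of Rumin's complex \cite{R1,R2}; see also \cite{PR,DH}.
\begin{itemize}
\item[(R1)] $W_0=\{0\}$, $W_1=\{1\}$, $W_N=\{Q\}$, and $W_h\subset[1,Q-1]$ for $0<h<N$. On functions $d_c=\nabla$. In $\he^n$, $W_h=\{h\}$ for $h\le n$ and $W_h=\{h+1\}$ for $h>n$.
\item[(R2)] The block $P_{w'w}$ of $d_c$ from weight $w$ to weight $w'$ is left-invariant and homogeneous of order $w'-w$. It vanishes unless $w'>w$.
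\item[(R3)] The Hodge operator $\star$ maps $E_0^h$ to $E_0^{N-h}$ and weight $w$ to weight $Q-w$, and $\delta_c=\pm\star d_c\star$.
\item[(R4)] There are left-invariant differential operators $J$, from Rumin forms to ordinary forms, and $\Pi$, in the opposite direction, which commute with dilations and satisfy $dJ=Jd_c$, $\Pi d=d_c\Pi$, $\Pi J=\mathrm{Id}$. In particular, smooth closed Rumin forms of positive degree are exact.
\item[(R5)] For every nontrivial irreducible unitary representation $\pi$ of $\G$, the complex $\pi(d_c)$ is exact on smooth vectors.
\end{itemize}

\section{Basic facts on kernels}\label{basic}

A \emph{kernel of type} $\alpha\in\R$ is a distribution that is homogeneous of degree $\alpha-Q$ and smooth away from $0$. It is locally integrable if $\alpha>0$. Let $\mc S_0$ be the space of Schwartz functions all of whose moments vanish. Convolution on either side with a kernel of type $\alpha<Q$ preserves $\mc S_0$ \cite[\S2]{CGGP}.

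A finite family $(A_i)$ of homogeneous left-invariant operators on $V$-valued functions satisfies the \emph{Rockland condition} if, for every nontrivial irreducible unitary $\pi$, the $\pi(A_i)$ have no common nonzero null vector among the smooth vectors of $\pi\otimes V$. The family $\nabla^j$ satisfies it, since a vector killed by all the $\pi(X_j)$ is fixed by $\G$.

We quote the following facts. Let $B$ be a single Rockland operator of order $M$. Then $B^*B$ is hypoelliptic (\cite{HN}; for systems see \cite{DH}). Consequently \cite{BFT}, \cite[\S3]{VSY}, $B$ is maximally hypoelliptic and $B^*B\,\Gamma=\delta_0\mathrm{Id}$ for some $\Gamma=\Gamma_0+P\log\varrho$. Here $\Gamma_0$ is a kernel of type $2M$, $\varrho$ is a smooth homogeneous norm, and $P$ is a homogeneous polynomial of degree $2M-Q$, which is zero if $2M<Q$.

\begin{lemma}\label{repr}
Let $(A_i)$ be a Rockland family with orders $\alpha_i\ge1$. There are distributions $K_i$, smooth away from $0$, such that
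\[
u=\sum_i(A_iu)*K_i\qquad\text{for all compactly supported }u\in\mc D'(\G,V).
\]
If $P$ is left-invariant and homogeneous of order $j>\alpha_i-Q$, then $PK_i$ is a kernel of type $\alpha_i-j$. In particular, $K_i$ has type $\alpha_i$ if $\alpha_i<Q$.
\end{lemma}

\begin{proof}
Let $M=\max\alpha_i$ and $B=(X_\gamma A_i)_{i,\,|\gamma|=M-\alpha_i}$. This is a Rockland operator of order $M$. Pairing $B^*B\Gamma=\delta_0\mathrm{Id}$ with $y\mapsto u(xy)$, $u\in\mc D$, gives the formula, with $K_i(y^{-1})$ the transpose of $\sum_\gamma X_\gamma^*X_\gamma A_i\Gamma(y)$. It extends to distributions by mollifying on the left. The difference $K_i(r\,\cdot)-r^{\alpha_i-Q}K_i$ is a homogeneous polynomial of degree $\alpha_i-Q$, which $P$ annihilates.
\end{proof}

\begin{lemma}\label{compose}
Let $K$ be a kernel of type $\alpha$, and let $j$ be an integer with $1\le j<Q$ and $0<\alpha+j<Q$. There are kernels $K_\gamma$ of type $\alpha+j$ such that $g*K=\sum_{|\gamma|=j}(X_\gamma g)*K_\gamma$ whenever $g,\nabla^jg\in L^1$.
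\end{lemma}

\begin{proof}
By Lemma \ref{repr}, $\delta_0=\sum_{|\gamma|=j}(X_\gamma\delta_0)*R_\gamma$ with $R_\gamma$ of type $j$. Write $K=K'+K''$, where $K'$ is supported in a small ball around $0$ and $K''$ is smooth. Since $\alpha+j<Q$, the integral $R_\gamma*K''$ converges absolutely and defines a smooth function. The distribution $R_\gamma*K'$ is smooth outside the closure of that ball. Their sum $K_\gamma$ does not depend on the splitting, so it is a kernel of type $\alpha+j$, and $K=\sum_\gamma(X_\gamma\delta_0)*K_\gamma$.

Now convolve with $g$ and integrate by parts against a test function $\eta$. This is legitimate because $y\mapsto\int K_\gamma(y^{-1}x)\eta(x)\,dx$ is bounded together with all its left-invariant derivatives.
\end{proof}

A pseudodifferential homotopy for $d_c$ is constructed in \cite{PR}. For $L^1$ forms it is convenient to average Cartan's formula instead, as in de Rham's regularization.

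\begin{lemma}\label{homotopy}
Let $0<h<N$. There are kernels $K_{vw}$ of type $w-v$, for $v\in W_{h-1}$ and $w\in W_h$, such that every closed $f\in L^1(\G,E_0^h)$ equals $d_c\beta$, with $\beta_v=\sum_wf_w*K_{vw}$.
\end{lemma}

\begin{proof}
Fix $\chi\in\mc D$ with $\int\chi=1$. Let $R_z$ be the right translation by $z$, and let $Z(t,z)$ be the left-invariant field whose value at $tz$ is $t\partial_t(tz)$. For an ordinary form $\omega$ with distribution coefficients, set
\[
T_t\omega=\int\chi(z)R_{tz}^*\omega\,dz,\qquad H_t\omega=\int\chi(z)R_{tz}^*(\iota_{Z(t,z)}\omega)\,dz .
\]
Cartan's formula gives $t\partial_tT_t=dH_t+H_td$. As $t\to0$, we have $T_t\omega\to\omega$ and $H_t\omega=O(t)$ in $\mc D'$. So, by (R4),
\[
\Pi T_\tau Jf-f=d_c\int_0^\tau\Pi H_tJf\,\frac{dt}t .
\]
The operators $\Pi T_1J$ and $\Pi H_1J$ are convolutions with matrices of test functions, and $\Pi T_tJ$, $\Pi H_tJ$ are their conjugates by dilations. Hence a block from weight $w$ to weight $v$ is the convolution with $t^{w-v-Q}\psi(t^{-1}\cdot)$, for some $\psi\in\mc D$. As $w<Q$, the term $\Pi T_\tau Jf$ tends to $0$ uniformly when $\tau\to\infty$, and the integral converges uniformly at infinity. For the blocks of $\Pi H_tJ$, the integral
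\[
K_{vw}=-\int_0^\infty t^{w-v-Q}\psi(t^{-1}\cdot)\,\frac{dt}t
\]
converges in $\mc D'$: near $t=0$, apply $H_t\omega=O(t)$ to $\omega=J(e\delta_0)$. It is homogeneous of degree $w-v-Q$ and smooth away from $0$.
\end{proof}

\section{Main analytic step}\label{analytic}

Fix $1<p<\infty$, with conjugate exponent $p'$. For $f\in L^1$ and $\psi\in\mc S$ put
\[
[f,\psi]_k=2^{-kQ/p'}\|f*\psi_k\|_p .
\]
By Young's inequality $[f,\psi]_k\le\|\psi\|_p\|f\|_1$. The issue is summability in $k$. We call $\Phi\in\mc S(\G,\mathrm{Hom}(E,E'))$ \emph{nondegenerate} if $\bigcap_{x}\ker\Phi(x)=\{0\}$.

\begin{theorem}\label{core}
Let $\Phi$ be nondegenerate and $\psi\in\mc S(\G)$. There is $C=C(\G,p,\Phi,\psi)$ such that, for all $f\in L^1(\G,E)$ and all intervals $I\subset\Z$,
\[
\sum_{k\in I}[f,\psi]_k\le C\Big(\|f\|_1+\sum_{k\in I}[f,\Phi]_k\Big).
\]
\end{theorem}

The proof needs some preparation. Take $\rho\in\mc D(B(0,1/16))$ with $\rho\ge0$ and $\int\rho=1$, and let
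\[
\varphi=\lim_{j\to\infty}\rho_j*\dots*\rho_1*\rho_0 .
\]
The limit exists as a probability measure, because products $z_j\cdots z_0$ with $|z_i|<2^{-i-4}$ form a Cauchy sequence for the distance $|xy^{-1}|$. It is supported in $\{|x|\le1/8\}$ and satisfies $\varphi=\varphi_1*\rho$, so it is smooth. Put
\[
f^k=f*\varphi_k,\qquad D_k=|f^{k+1}|*\rho_k-|f^k| .
\]
Since $f^k=f^{k+1}*\rho_k$, we have $D_k\ge0$ and $\int D_k=\|f^{k+1}\|_1-\|f^k\|_1$. Therefore
\begin{equation}\label{tele}
\sum_{k\in\Z}\int D_k\le\|f\|_1 .
\end{equation}
Also $\int_{B(x,r)}|f^{l+1}|\le\int_{B(x,r+2^{-l-4})}(|f^l|+D_l)$. By iteration,
\begin{equation}\label{mass}
\int_{B(x,r)}|f^j|\le\int_{B(x,r+2^{-k-3})}\Big(|f^k|+\sum_{k\le l<j}D_l\Big)\qquad(j\ge k).
\end{equation}
We attach to $f$ the bounded functions
\begin{align*}
\mu_k(x)&=\int_{B(x,2^{-k})}|f^k|,&
\sigma_k(x)&=\sum_{l\ge k}2^{k-l}\int_{B(x,2^{-k})}D_l,\\
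m_k&=\sum_{j\le k}2^{(Q+1)(j-k)}(\mu_j+\sigma_j),&
\varepsilon_k(x)&=\sum_{l\ge k}2^{(Q+1)(k-l)}\int_{B(x,2^{-k})}|f*\Phi_l| .
\end{align*}
Their values at $(k,x)$ are the values at $(0,0)$ of the same quantities for $y\mapsto2^{-kQ}f(x\cdot2^{-k}y)$. We call this reduction \emph{rescaling}.

\begin{lemma}\label{testing}
There is a continuous seminorm $\|\cdot\|$ on $\mc S$ such that $|\int\eta f|\le\|\eta\|\,m_0(0)$ for all $f\in L^1$ and $\eta\in\mc S$. In particular, $|f*\psi_k|\le C_\psi2^{kQ}m_k$.
\end{lemma}

\begin{proof}
Suppose first that $\eta$ is supported in $B(0,1/2)$, bounded by $1$ and $1$-Lipschitz. Then
\[
\int\eta\,(f^{l+1}-f^l)=\iint f^{l+1}(y)\big(\eta(y)-\eta(yz)\big)\rho_l(z)\,dz\,dy .
\]
By \eqref{mass}, for $l\ge0$ this is at most $2^{-l-4}\int_{B(0,1)}(|f^0|+\sum_{0\le i\le l}D_i)$ in norm. Since $f^l\to f$ in $L^1$, summation gives $|\int\eta f|\le2(\mu_0+\sigma_0)(0)$.

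A dyadic partition of unity writes a general $\eta\in\mc S$ as $\sum_{j\le0}\eta^{(j)}$, where $\eta^{(j)}$ is supported in $B(0,2^{-j-1})$ and
\[
\sup|\eta^{(j)}|+2^{-j}\,\mathrm{Lip}\,\eta^{(j)}\le\tfrac12\,2^{(Q+1)j}\|\eta\|
\]
for a suitable seminorm. Apply the first case, rescaled, to each piece. The last assertion also follows by rescaling.
\end{proof}

\begin{lemma}\label{decay}
For every $\theta>0$ there is an integer $\nu\ge1$ such that, for all $f\in L^1(\G,E)$ and $k\in\Z$,
\[
2^{-(k+\nu)Q}|f^{k+\nu}|\le\theta m_k+\nu2^\nu(\sigma_k+\varepsilon_k)\qquad\text{on }\G .
\]
\end{lemma}

\begin{proof}
Suppose not. After rescaling and normalizing, for each $\nu$ we have $g_\nu\in L^1$ such that
\[
1=2^{-\nu Q}|g_\nu^\nu(0)|>\theta m_0(0)+\nu2^\nu\big(\sigma_0(0)+\varepsilon_0(0)\big),
\]
the right side being computed for $g_\nu$. By Lemma \ref{testing}, the $g_\nu$ are equicontinuous on $\mc S$, so a subsequence converges to some $g\in\mc S'$. Along it, $g_\nu*\psi\to g*\psi$ pointwise and locally boundedly for every $\psi\in\mc S$. Since $\varepsilon_0(0)\to0$,
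\begin{equation}\label{lim0}
g*\Phi_l=0\quad\text{on }B(0,1)\qquad(l\ge0).
\end{equation}

From $g_\nu^\nu=g_\nu^{\nu+1}*\rho_\nu$ we get $\int_{B(0,2^{-\nu})}|g_\nu^{\nu+1}|\ge c:=1/\|\rho\|_\infty$. We also have $\mu_0(0)\le1/\theta$ and $\sum_{0\le l\le\nu}\int_{B(0,1)}D_l\le2^\nu\sigma_0(0)\le1/\nu$. For $1\le j\le\nu$, two applications of \eqref{mass} therefore give
\[
\int_{B(0,1/2)}|g_\nu^j|\le\frac1\theta+\frac1\nu,\qquad
c\le\int_{B(0,2^{1-j})}|g_\nu^j|+\frac1\nu .
\]
Letting $\nu\to\infty$, we obtain, for all $j\ge1$,
\[
\int_{B(0,1/2)}|g*\varphi_j|\le\frac1\theta,\qquad \int_{B(0,2^{1-j})}|g*\varphi_j|\ge c .
\]
The first bound shows that $g$ is a finite measure on $B(0,1/2)$. The second then shows that $|g|(B(0,2^{2-j}))\ge c$ for all large $j$. Thus $e:=g(\{0\})\ne0$.

Fix $z\in\G$, and let $\chi\in\mc D(B(0,1/2))$ equal $1$ near $0$. By \eqref{lim0}, for large $l$,
\[
0=2^{-lQ}(g*\Phi_l)(2^{-l}z)=\big\langle g,\ y\mapsto\Phi\big((2^ly)^{-1}z\big)\big\rangle .
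\]
As $l\to\infty$, the contribution of the measure $\chi g$ tends to $\Phi(z)e$ by dominated convergence. That of $(1-\chi)g$ tends to $0$, because $(1-\chi(y))\Phi((2^ly)^{-1}z)\to0$ in $\mc S$. So $\Phi(z)e=0$ for all $z$, contradicting nondegeneracy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Put $F_k=[f,\varphi]_k$ and
\[
\Sigma_k=\sum_{l\ge k}2^{k-l}\!\int D_l,\qquad
M_k=\sum_{j\le k}2^{j-k}(F_j+\Sigma_j),\qquad
\Theta_k=\sum_{l\ge k}2^{k-l}[f,\Phi]_l .
\]
For $H\ge0$, the $L^p$-norm of $x\mapsto\int_{B(x,r)}H$ is at most $Cr^{Q/p}\|H\|_1$, and also at most $Cr^Q\|H\|_p$. Applying this term by term, we find
\begin{equation}\label{norms}
\|\sigma_0\|_p\le C\Sigma_0,\qquad\|m_0\|_p\le CM_0,\qquad\|\varepsilon_0\|_p\le C\Theta_0 .
\end{equation}
The same bounds hold if the radii of all the balls in the definitions are doubled. By Lemma \ref{testing} and rescaling, $[f,\psi]_k\le CM_k$. So it suffices to estimate $\sum_IM_k$.

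Let $0<\theta\le1$, take $\nu$ from Lemma \ref{decay}, and set
\[
R=\theta m_0+\nu2^\nu(\sigma_0+\varepsilon_0),\qquad R^*(x)=\sup_{B(x,1/2)}R,\qquad \Xi=\nu2^\nu(\Sigma_0+\Theta_0).
\]
In this paragraph the constants $C$ do not depend on $\theta$ or $\nu$. All balls in the definition of $R$ have radius at least $1$, so the doubled version of \eqref{norms} gives $\|R^*\|_p\le C(\theta M_0+\Xi)$. By \eqref{mass}, $\int_{B(x,1/2)}|f^\nu|\le\mu_0(x)+2^\nu\sigma_0(x)$. Using Lemma \ref{decay}, Fubini's theorem and H\"older's inequality, we get
\begin{align*}
F_\nu^p&=\int|f^\nu|\,\big(2^{-\nu Q}|f^\nu|\big)^{p-1}
\le C\int\Big(\int_{B(x,1/2)}|f^\nu|\Big)R^*(x)^{p-1}dx\\
&\le C(M_0+\Xi)(\theta M_0+\Xi)^{p-1}
\le C\theta^{p-1}(M_0+\Xi/\theta)^p .
\end{align*}

Now fix $\theta$ so small that $C\theta^{p-1}\le4^{-p}$. After rescaling, we have
\begin{equation}\label{rec}
F_{k+\nu}\le\tfrac14M_k+C(\Sigma_k+\Theta_k)\qquad(k\in\Z).
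\end{equation}
We may assume that $I$ is finite. Each $F_k$ and each $[f,\Phi]_k$ is at most $C\|f\|_1$, and $\sum_\Z\Sigma_k\le2\|f\|_1$ by \eqref{tele}. Hence
\begin{gather*}
\sum_IM_k\le2\sum_IF_k+C\|f\|_1,\qquad
\sum_I\Theta_k\le2\sum_I[f,\Phi]_k+C\|f\|_1,\\
\sum_IF_k\le\sum_IF_{k+\nu}+C\|f\|_1 .
\end{gather*}
Summing \eqref{rec} over $I$ and absorbing $\frac12\sum_IF_k$ on the left completes the proof.
\end{proof}

From now on, the notation $S_I(f)\lesssim\Lambda$ means that $\sum_{k\in I}[f,\psi]_k\le C\Lambda$ for every $p\in(1,\infty)$ and every $\psi\in\mc S$, with $C$ depending on $p$ and $\psi$ but not on $f$.

\begin{lemma}\label{lorentz}
Let $0<\alpha<Q$ and $\psi\in\mc S$.
\begin{itemize}
\item[i)] We have $2^{-k\alpha}\|f*\psi_k\|_{\Lo_\alpha}\le C\|f\|_1$ for all $k$. If $S_I(f)\lesssim\Lambda$, then $\sum_{k\in I}2^{-k\alpha}\|f*\psi_k\|_{\Lo_\alpha}\le C\Lambda$.
\item[ii)] A kernel $K$ of type $\alpha$ can be written $K=\sum_{k\in\Z}2^{-k\alpha}\kappa_k$ with $\kappa\in\mc D$. Hence $S_\Z(f)\lesssim\Lambda$ implies $\|f*K\|_{\Lo_\alpha}\le C\Lambda$.
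\item[iii)] $S_\Z(g)\lesssim\|g\|_{\mc H^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=Q/(Q-\alpha)$ and choose $1<p_0<q<p_1<\infty$ with $2/q=1/p_0+1/p_1$. Then $\|g\|_{L^{q,1}}^2\le C\|g\|_{p_0}\|g\|_{p_1}$ and $2\alpha=Q/p_0'+Q/p_1'$, which gives i). For ii), take $\kappa=\zeta K$, where $\zeta\in\mc D(\G\setminus\{0\})$ and $\sum_k\zeta(2^kx)=1$ for $x\neq0$. For iii), use the atomic decomposition \cite{FS}. If $a$ has mean zero, is supported in a ball of radius $r$ and is bounded by $r^{-Q}$, then $[a,\psi]_k\le C\min\{2^kr,(2^kr)^{-Q/p'}\}$, whose sum over $k$ is bounded independently of $r$.
\end{proof}

\section{Main algebraic step}\label{algebraic}

In \cite{BFP} the symbol of $d_c$ is shown to be injective by means of the symplectic group. Theorem \ref{core} needs less, and what it needs is true in every Carnot group.

\begin{lemma}\label{nodirac}
If $h<N$, $e\in E_0^h$ and $d_c(e\delta_0)=0$, then $e=0$. Consequently $\max W_{h+1}>\max W_h$ and $\min W_{h+1}>\min W_h$.
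\end{lemma}

\begin{proof}
The left-invariant form $\star e$ has positive degree, and it is closed by (R2). So $\star e=d_c\beta$ with $\beta$ smooth. If $\chi\in\mc D$ equals $1$ near $0$, then
\[
0=\langle d_c(e\delta_0),\star(\chi\beta)\rangle=\pm\langle e,\star d_c(\chi\beta)(0)\rangle=\pm|e|^2 .
\]
Taking $e$ of maximal weight and using (R2) gives the first inequality. The second follows by (R3).
\end{proof}

\begin{proposition}\label{closed}
Let $0<h<N$, $a=\min W_h$, $b=\max W_h$, and let $f\in L^1(\G,E_0^h)$ be closed. Then
\begin{itemize}
\item[i)] $S_{\{k\ge0\}}(f_a)\lesssim\|f\|_1$ and $S_{\{k\le0\}}(f_b)\lesssim\|f\|_1$; in particular $S_\Z(f)\lesssim\|f\|_1$ if $a=b$;
\item[ii)] $S_\Z(\nabla^{b-w}f_w)\lesssim\sum_{v\in W_h}\|\nabla^{b-v}f_v\|_1$ for every $w\in W_h$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $v\in\{a,b\}$. By Lemma \ref{nodirac} and finite dimensionality, there are finitely many $\chi^i\in\mc D$ such that
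\[
\Phi=\big((P_{w'v}\delta_0)*\chi^i\big)_{i,\;w'>v}
\]
is nondegenerate on the covectors of weight $v$. Convolve the equations $\sum_wP_{w'w}f_w=0$ with $\chi^i_k$ and divide by $2^{k(w'-v)}$. By \eqref{move},
\begin{equation}\label{error}
f_v*\Phi_k=-\sum_{w\ne v}2^{k(v-w)}f_w*\Psi^w_k
\end{equation}
for fixed matrices of test functions $\Psi^w$. If $v=a$ and $k\ge0$, or if $v=b$ and $k\le0$, this gives $[f_v,\Phi]_k\le C2^{-|k|}\|f\|_1$. So i) follows from Theorem \ref{core}.

For ii), let first $w<b$. Each $X_\gamma f_w$ with $|\gamma|=b-w$ is a component of the gradient of a component of $\nabla^{b-w-1}f_w$. This gradient is a closed $1$-form in $L^1$. As $W_1=\{1\}$ and $N\ge2$, part i) applies to it and gives the claim.

It remains to treat $f_b$. Take $v=b$. For $w<b<w'$, write $P_{w'w}=\sum_{|\gamma|=b-w}P_\gamma X_\gamma$ with $P_\gamma$ of order $w'-b$. In place of \eqref{error} we obtain
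\[
f_b*\Phi_k=-\sum_{w<b}\ \sum_{|\gamma|=b-w}(X_\gamma f_w)*\Psi_k^{w,\gamma},\qquad\Psi^{w,\gamma}\in\mc D .
\]
The case $w<b$ bounds $\sum_\Z[f_b,\Phi]_k$, and Theorem \ref{core} concludes.
\end{proof}

\begin{proposition}\label{potential}
Let $0<h\le N$ and $0<\alpha_-\le\alpha_+<Q$. For $w\in W_h$, let $K_w$ be a kernel of type $\alpha_w\in[\alpha_-,\alpha_+]$, where $\alpha_w$ is strictly increasing in $w$. Then every closed $f\in L^1(\G,E_0^h)$ satisfies
\[
\Big\|\sum_wf_w*K_w\Big\|_{\Lo_{\alpha_-}+\Lo_{\alpha_+}}\le C\|f\|_* .
\]
\end{proposition}

\begin{proof}
Write $f_w*K_w=\sum_k2^{-k\alpha_w}f_w*\kappa_k$ as in Lemma \ref{lorentz}. We measure the terms with $k\ge0$ in $\Lo_{\alpha_-}$. If $\alpha_w>\alpha_-$, their norms are at most $C2^{-k(\alpha_w-\alpha_-)}\|f\|_1$, which is summable. If $\alpha_w=\alpha_-$, then $w=\min W_h$. In that case we use Lemma \ref{lorentz} i), together with Proposition \ref{closed} i) if $h<N$, and with Lemma \ref{lorentz} iii) if $h=N$.

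The terms with $k<0$ are measured in $\Lo_{\alpha_+}$ in the same way. There the critical case is $w=\max W_h$.
\end{proof}

\section{Proof of Theorems \ref{Hn} and \ref{Carnot}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{Carnot}]
For i) and ii), let $\beta_v=\sum_wf_w*K_{vw}$ be the primitive given by Lemma \ref{homotopy}. Part ii) is Proposition \ref{potential} with $\alpha_w=w-v$.

For i), note that $0<b-v<Q$ by Lemma \ref{nodirac} and (R1). The kernel $K_{vb}$ has type $b-v$. For $w<b$, Lemma \ref{compose} writes $f_w*K_{vw}$ as a sum of convolutions of the components of $\nabla^{b-w}f_w$ with kernels of type $b-v$. Proposition \ref{closed} ii) and Lemma \ref{lorentz} ii) give the estimate.

For iii), let $f=d_cu$ and $g=\delta_cu$. Since $E_0^h$ has the single weight $v$, the maps $u\mapsto f_w$ and $u\mapsto g_w$ are homogeneous, of orders $w-v$ and $v-w$ respectively. These orders lie in $(0,Q)$, by Lemma \ref{nodirac} and because $N\ge2$. The maps form a Rockland family. Indeed, by (R5) a smooth vector killed by $\pi(d_c)$ is in the range of $\pi(d_c)$, so it is orthogonal to itself if $\pi(\delta_c)$ also kills it. By Lemma \ref{repr},
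\begin{equation}\label{rep}
u=\sum_{w\in W_{h+1}}f_w*K_w+\sum_{w\in W_{h-1}}g_w*K'_w,
\end{equation}
with $K_w$ of type $w-v$ and $K_w'$ of type $v-w$. Proposition \ref{potential} applies to the closed form $f$. It also applies to the closed form $\star g$, because $\star g_w$ has weight $Q-w$ and $v-w$ increases with $Q-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hn}]
By (R1), statement i) and the third inequality of ii) are cases of Theorem \ref{Carnot} iii). By Hodge duality it remains to consider $h=n$.

If $f=0$, then \eqref{rep} reads $u=g*K'$ with $K'$ of type $1$. Proposition \ref{potential}, applied to $\star g$ with $\alpha_\pm=1$, gives the second inequality.

For the first, note that $\pi(d_c\delta_c)\xi=0$ implies $\pi(\delta_c)\xi=0$. So $(d_c,d_c\delta_c)$ is a Rockland family, and both its members have order $2<Q$. Thus $u=f*K+(d_cg)*K'$ with kernels of type $2$. The forms $f$ and $d_cg$ are closed, and their degrees $n+1$ and $n$ lie strictly between $0$ and $N$. Proposition \ref{potential} with $\alpha_\pm=2$ applies to both.

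Finally, suppose that one of the inequalities with target $\Lo_\alpha$ holds with target $Y$. Test it on $u(r^{-1}\cdot)$, for a fixed admissible $u\ne0$. The right side is a constant times $r^{Q-\alpha}$, and $|u(r^{-1}\cdot)|$ is bounded below by a positive constant on a set of measure $cr^Q$. By rearrangement invariance, $\|\mathbf 1_\Omega\|_Y\le C|\Omega|^{(Q-\alpha)/Q}$ for all measurable $\Omega$. The formula $|H|=\int_0^\infty\mathbf 1_{\{|H|>t\}}dt$ then gives $\|H\|_Y\le C\|H\|_{\Lo_\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{systems}}\label{proofsys}

Put $q=Q/(Q-1)$. Clearly b) implies a). When $A$ is Rockland, $K$ denotes the distribution given by Lemma \ref{repr}. Then $K':=\nabla^{s-1}K$ has type $1$ and $AK$ has type $0$.

\medskip\noindent\textbf{c) implies b).}
Let $T=\delta_0\mathrm{Id}-AK$, a kernel of type $0$. If $f=Au$ with $u\in\mc D$, then $f*T=f-A(f*K)=0$.

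Let $e\ne0$. By c), $Te=e\delta_0-A(Ke)\ne0$. Being homogeneous of degree $-Q$, $Te$ is not a polynomial. Hence $(Te)*\chi\ne0$ for some $\chi\in\mc S_0$. So there are finitely many $\chi^i\in\mc S_0$ such that the Schwartz function $\Phi=(T*\chi^i)_i$ is nondegenerate.

By homogeneity, $f*\Phi_k=((f*T)*\chi^i_k)_i=0$ for all $k$. Theorem \ref{core} gives $S_\Z(f)\lesssim\|f\|_1$. Since $\nabla^{s-1}u=f*K'$, Lemma \ref{lorentz} ii) gives b).

\medskip\noindent\textbf{a) implies the Rockland condition.}
Suppose that $\pi(A)$ kills a nonzero smooth vector $v$. We first construct a proper closed connected subgroup $M$ and a smooth $U:\G\to V\otimes\mathbb C$ with the following properties: $AU=0$; $\nabla^{s-1}U\not\equiv0$; and each $|\nabla^jU|$ is invariant under left multiplication by $M$ and integrable on $M\backslash\G$.

If $\pi$ is one-dimensional, then $\pi=e^{i\xi}$ for a nonzero homomorphism $\xi:\G\to\R$. As in the Euclidean case \cite{VS}, take $M=\ker\xi$ and $U=(\eta\circ\xi)v$ with $0\ne\eta\in\mc D(\R)$.

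Otherwise we use Kirillov's theory \cite[\S\S2.2, 4.1]{CG}. The representation $\pi$ is induced from a unitary character $\omega$ of a proper closed connected subgroup $M$. It acts by right translations on functions satisfying $U(mx)=\omega(m)U(x)$, and its smooth vectors are Schwartz functions in coordinates on $M\backslash\G$. In this model $\pi(X)U=XU$, and we take $U=v$. We have $\nabla^{s-1}U\not\equiv0$ because $\nabla^{s-1}$ is a Rockland family.

Let $\lambda(R)$ be the Haar measure in $M$ of $M\cap B(0,R)$. If $F\ge0$ is continuous, left $M$-invariant and not identically zero, then for large $R$
\begin{equation}\label{quot}
c_F\,\lambda(R/2)\le\int_{B(0,R)}F\le\lambda(2R)\,\|F\|_{L^1(M\backslash\G)},\qquad c_F>0 .
\end{equation}
To see this, integrate first along the cosets. The set $\{m\in M:|my|<R\}$ lies in a right translate of $M\cap B(0,2R)$, and it contains $M\cap B(0,R/2)$ when $|y|<R/2$.

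Let $\chi\in\mc D(B(0,2))$ equal $1$ on $B(0,1)$, and let $u=\chi(R^{-1}\cdot)U$ with $R\ge1$. Then $|Au|\le CR^{-1}\sum_{j<s}|\nabla^jU|$, and $Au$ is supported in $B(0,2R)$. Apply a) to the real and imaginary parts of $u$. By \eqref{quot}, for large $R$,
\[
\lambda(R/2)^{1/q}\le CR^{-1}\lambda(4R).
\]
So $\ell=\liminf_{R\to\infty}\log\lambda(R)/\log R\ge0$ satisfies $\ell\ge1+\ell/q$, that is, $\ell\ge Q$.

On the other hand, a proper subalgebra of a nilpotent Lie algebra lies in an ideal of codimension one. Hence $M\subset\ker\xi$ for some nonzero homomorphism $\xi:\G\to\R$, which is a linear function of the horizontal coordinates. The lower bound in \eqref{quot} for $F=(1-|\xi|)_+$ gives $\lambda(R/2)\le CR^{Q-1}$. Thus $\ell\le Q-1$, a contradiction.

\medskip\noindent\textbf{a) excludes Dirac masses.}
We now know that $A$ is Rockland, hence hypoelliptic. Suppose that $Aw=e\delta_0$. Then $w$ is smooth away from $0$. After multiplying $w$ by a cut-off function, we may assume that it has compact support and that $Aw=e\delta_0+g$ with $g\in\mc D$.

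The functions $A(\rho_k*w)=e\rho_k+\rho_k*g$ are bounded in $L^1$, so a) gives $\nabla^{s-1}w\in L^q$. But $\nabla^{s-1}w=K'e+g*K'$, where $g*K'$ is smooth and $K'e$ is homogeneous of degree $-Q/q$. This forces $K'e=0$. Then $\nabla^{s-1}w$ is smooth, so $Aw$ is smooth, and $e=0$. \qed

\begin{example}\label{ex}
On $\he^n$, let $\Delta=\sum_jX_j^2$, let $Z$ be a nonzero central left-invariant field, and let $Au=(\Delta u,Zu)$. This operator has order $2$, and it is Rockland because $\Delta$ is. If $Aw=(a\delta_0,b\delta_0)$, then $aZ\delta_0=b\Delta\delta_0$, so $a=b=0$. By Theorem \ref{systems},
\[
\|\nabla u\|_{L^{Q/(Q-1),1}}\le C(\|\Delta u\|_{L^1}+\|Zu\|_{L^1})\qquad(u\in\mc D(\he^n)).
\]
The symmetrized symbol $L(\xi)$ of an operator $L$ is obtained by replacing the $X_j$ with commuting variables $\xi_j$. It is multiplicative in $L$, and $A(\xi)=(|\xi|^2,0)$. So $LA=0$ implies that $L(\xi)(1,0)=0$ for all $\xi$. Thus $\bigcap_\xi\ker L(\xi)\ne\{0\}$, that is, $L(\xi)$ is not cocanceling. The second hypothesis of \cite{VSY} therefore fails for $A$.
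\end{example}

\section{Final remarks}\label{final}

The proofs also give Besov estimates. If $K$ has type $\alpha<Q$ and $\chi\in\mc S_0$, then $K*\chi_k=2^{-k\alpha}(K*\chi)_k$ with $K*\chi\in\mc S$. Hence, in each inequality of Theorem \ref{Hn} with target $\Lo_\alpha$, the left side can be replaced by
\[
\sum_{k\in\Z}2^{k(\alpha-Q/p')}\|u*\chi_k\|_{L^p},\qquad 1<p<\infty .
\]

Let $\mc W$ be a closed subspace of $\mc S'(\G,E)$, invariant under left translations and dilations, that contains no $e\delta_0$ with $e\ne0$. By the Hahn--Banach theorem there are finitely many $\eta^i\in\mc S(\G,E^*)$ that annihilate $\mc W$ and whose values at $0$ span $E^*$. Theorem \ref{core}, with $\Phi(x)=(\eta^i(x^{-1}))_i$, gives $S_\Z(f)\lesssim\|f\|_1$ on $\mc W\cap L^1$. The proof of Theorem \ref{core} uses only a homogeneous distance, so it is valid on any homogeneous group. The Besov estimates of \cite{S1,S2} thus extend to these groups.

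Two questions are not settled here. When $E_0^h$ has several weights, the system $(d_c,\delta_c)$ is not homogeneous. In that case Theorem \ref{Carnot} controls $u$ only modulo closed forms, and we prove no inequality involving $\delta_cu$. Also, when $\alpha_-<\alpha_+$, we do not claim that the sum spaces in Theorem \ref{Carnot} are optimal in every group.

\end{document}
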